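\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The number of correct guesses with arbitrary feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly shuffled deck contains $m$ copies of each of $n$ labels. The Guesser guesses the cards one at a time, and after each guess receives some feedback about the card just dealt. The feedback may be noisy and may be chosen adaptively. We ask how far it can move the expected number of correct guesses away from $m$.

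For every feedback scheme that treats the labels symmetrically, we prove that the answer is $\sqrt{m\sum_r\gamma_r/r}$, up to constant factors and an additive $O(\log n\log(mn))$. Here $\gamma_r$ is the $\chi^2$-information that one round can give about each of $r$ labels. For the best feedback with $k$ possible answers, we find the order of the advantage for all $m$ and all $n\ge k\ge2$. As $k\to\infty$, this advantage is asymptotic to that of complete feedback on a deck with only $k$ labels, uniformly in $m$ and $n$.
\end{abstract}

\section{Introduction}

Let $m\ge1$ and $n\ge2$ be integers, and let $N:=mn$. A deck with $m$ copies of each of the labels $1,\ldots,n$ is shuffled uniformly and dealt one card at a time.

A \emph{channel} is a tuple $W=(W_1,\ldots,W_n)$ of probability distributions on a finite set of answers. A \emph{move} is a pair $(g,W)$ with $g\in[n]$, and a \emph{feedback scheme} is a nonempty set $\cF$ of moves. In each round the Guesser picks a move $(g,W)\in\cF$, using the earlier answers and private randomness. If the card has label $x$, then the Guesser scores when $x=g$, and hears only an answer drawn from $W_x$. Write $P(\cG)$ for the number of correct guesses under a strategy $\cG$. Without feedback its mean is $m$, so we measure the value of the scheme by
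$$A^+(\cF):=\sup_{\cG}\E(P(\cG))-m,\qquad A^-(\cF):=m-\inf_{\cG}\E(P(\cG)).$$

These games come from the study of selection bias in clinical trials by Blackwell and Hodges \cite{BH} and of ESP experiments by Diaconis \cite{D}. In both settings one wants to know how much of a score can be explained by feedback alone. Diaconis and Graham \cite{DG} began the systematic study of this question. Other mechanisms, such as calling a guess too high or too low, have been considered (see \cite{SU} and the discussion in \cite{DGHS}), but the estimates we know of concern two schemes.

The first is \emph{partial feedback}, where the answer says whether the guess is correct. Diaconis, Graham, He and Spiro \cite{DGHS} proved that $A^+=O(m^{3/4}\log^{1/4}m)$ when $n$ is large in terms of $m$. Diaconis, Graham and Spiro \cite{DGS} proved that $A^\pm\ge\sqrt m/40$ when $n\ge 8m$. Nie obtained an upper bound of the same order, and conjectured that its hypothesis is unnecessary.

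\begin{theorem}\cite{Nie}
With partial feedback, $A^+\le500\sqrt m$ whenever $n\ge1200\sqrt m$.
\end{theorem}

For the minimum, Luo \cite{Luo} recently proved that $A^-\le3m^{3/4}$ when $n\ge m$.

The second is \emph{complete feedback}, where the answer is the label. Let $H_j$ be the $j$-th harmonic number, and put
$$\Gamma(m,k):=H_{\min\{m,\lceil\log k\rceil\}}\log k+\frac{\pi}{\sqrt2}\sqrt{m\log k}.$$

\begin{theorem}\cite{DGHS,DM}\label{complete}
With complete feedback, $A^+=(1+o(1))\Gamma(m,n)$ as $n\to\infty$, uniformly in $m$.
\end{theorem}

The case of fixed $m$ is \cite[Theorem 1.2]{DGHS}. The case $m\to\infty$ is due to Dey and Manthripragada \cite[Theorem 1.1]{DM}, who extended a result of Ottolini and Steinerberger \cite{OS}. Uniformity follows by passing to subsequences.

Our aim is to treat all schemes at once. Call $\cF$ \emph{symmetric} if $(g,W)\in\cF$ implies $(\pi^{-1}(g),(W_{\pi(1)},\ldots,W_{\pi(n)}))\in\cF$ for every permutation $\pi$ of $[n]$. For a channel $W$ and a label $x$, define
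$$\Wb:=\frac1n\sum_{i=1}^nW_i,\qquad \gamma(W,x):=\frac1n\sum_{y}\frac{(W_x(y)-\Wb(y))^2}{\Wb(y)}\in[0,1],$$
where $0/0=0$. Let $\gamma_r$ be the supremum, over the channels $W$ occurring in $\cF$, of the $r$-th largest of the numbers $\gamma(W,1),\ldots,\gamma(W,n)$. Put
$$I(\cF):=\sum_{r=1}^n\frac{\gamma_r}{r}.$$
Our first result is that this one number determines the value of the scheme. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{main-general}
For every symmetric feedback scheme $\cF$ and either sign,
$$c\sqrt{mI(\cF)}-C\log n\le A^\pm(\cF)\le C\sqrt{mI(\cF)}+C\log n\log N.$$
The upper bound holds without symmetry.
\end{theorem}

Thus $A^\pm(\cF)=\Theta(\sqrt{mI(\cF)})$ as soon as $mI(\cF)\ge C\log^2n\log^2N$. Direct computation gives the following examples.
\begin{center}
\begin{tabular}{l|c}
The Guesser is told & Order of $I(\cF)$\\ \hline
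whether the guess is correct & $1$\\
the same, but falsely with probability $\delta\le1/4$ & $1/(1+\delta n)$\\
whether the label lies in a chosen set of size $s\le n/2$ & $\log(2s)/s$\\
the label with probability $\varepsilon$, and otherwise nothing & $\varepsilon\log n$
\end{tabular}
\end{center}
For instance, a fixed rate of false answers divides the value of partial feedback by a factor of order $\sqrt n$ when $m$ is large.

Our second result has no additive error and no dependence on $n$. Let $\cF_k$ be the scheme of all moves whose channel has at most $k$ answers.

\begin{theorem}\label{main-k}
Let $m\ge1$ and $n\ge k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item With absolute implied constants,
$$A^+(\cF_k)=\Theta(\Gamma(m,k)),\qquad A^-(\cF_k)=\Theta\left(\min\left\{m,\sqrt{m\log k}\right\}\right).$$
\item As $k\to\infty$, uniformly in $m$ and $n$,
$$A^+(\cF_k)=(1+o(1))\Gamma(m,k).$$
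If also $m/\log k\to\infty$, then $A^-(\cF_k)=\left(\frac{\pi}{\sqrt2}+o(1)\right)\sqrt{m\log k}$.
\end{enumerate}
\end{theorem}

So the best way to use $k$ answers is, asymptotically, to watch $k-1$ fixed labels and ignore the rest of the deck. The cases $k=2$ and $k=3$, together with Lemma \ref{halfway}, show that $A^\pm=\Theta(\sqrt m)$ for partial feedback and for high/low/correct feedback, for all $m\ge1$ and $n\ge2$. This contains Nie's conjecture and sharpens Luo's bound to the correct order. We do not determine the best constants in Theorem \ref{main-general}, or in Theorem \ref{main-k} for fixed $k$.

The bounds of \cite{DGHS,Nie,Luo} start from inequalities that are specific to yes/no answers. We instead describe how the whole posterior changes in one round. Whatever the feedback, the Guesser's expected deck loses one card, spread over the labels by a reversible Markov kernel. This rests on a classical negative correlation property of matchings \cite{HL,COSW,BBL}; the link between the posterior and permanents goes back to \cite{CDGM}. The way we budget $\chi^2$-information is familiar from estimation under communication constraints \cite{ACT,BHO}. The strategy in Theorem \ref{main-general} is a version of sequential halving \cite{KKS} with stages of unequal lengths.

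\section{Proof of Theorem \ref{main-general}}

\subsection{Posterior vector $(p_t(1),\ldots,p_t(n))$}

Fix a strategy. Let $\cH_t$ be the $\sigma$-field generated by the Guesser's choices and the answers in the first $t$ rounds. For $0\le t<N$, let $R_t(i)$ be the number of cards labeled $i$ that remain after round $t$, and define
$$L_t:=N-t,\qquad\lambda_t:=\frac{L_t}{n},\qquad\mu_t(i):=\E(R_t(i)\mid\cH_t),\qquad p_t(i):=\frac{\mu_t(i)}{L_t}.$$
Given $\cH_t$, the remaining cards are in uniformly random order. So $p_t(i)$ is the conditional probability that any specified remaining position holds the label $i$. In particular $(p_t)$ is a martingale, and $\E(R_t(i)\mid\cH_s)=L_tp_s(i)$ for $s\le t$. Taking the next position, we get for either sign
\begin{equation}\label{payoff}
\pm\left(\E(P(\cG))-m\right)\le\sum_{t=0}^{N-1}\frac1{L_t}\,\E\left(\max_i\pm(\mu_t(i)-\lambda_t)\right).
\end{equation}
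When proving upper bounds we may condition on the private randomness, so there we assume that the strategy is deterministic.

\begin{lemma}\label{negative}
Let $s\le t$. Regard the $N$ cards as distinct, and let $U$ be the set of cards that remain after round $t$. Conditioned on $\cH_s$,
\begin{enumerate}[label=(\alph*)]
\item for distinct cards $a$ and $b$, we have $\Prob(a,b\in U)\le\Prob(a\in U)\Prob(b\in U)$;
\item for each label $i$ and each $z>0$, we have
$$\E\left(z^{R_t(i)}\right)\le\left(1+(z-1)\frac{L_tp_s(i)}{m}\right)^m.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first $t$ rounds define a matching $\phi$ of the rounds $1,\ldots,t$ into the cards. By Bayes' rule, its conditional law is proportional to $\prod_{r\le t}w_r(\phi(r))$. Here $w_r(a)$ is the probability that the card $a$ produces the answer heard in round $r$ if $r\le s$, and $w_r(a)=1$ if $r>s$. We prove (a) for arbitrary nonnegative weights.

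Let $\phi$ cover both $a$ and $b$, and let $\psi$ cover neither. In their symmetric difference every round has degree $0$ or $2$, and the component of $a$ is a path starting at $a$. This path enters each round by an edge of $\phi$ and leaves by an edge of $\psi$. So every card on it except $a$ is covered by $\psi$, and $b$ is not on it. Exchange the edges of $\phi$ and $\psi$ along the path. We obtain one matching that covers $b$ but not $a$, and one that covers $a$ but not $b$. The product of the weights and the symmetric difference are unchanged, so the operation is injective and
$$\Prob(a,b\notin U)\,\Prob(a,b\in U)\le\Prob(a\in U,b\notin U)\,\Prob(a\notin U,b\in U).$$
This is equivalent to (a).

Tilting the law by $z^{\mathbf1(a\in U)}$ amounts to dividing each $w_r(a)$ by $z$, so (a) holds for all tilted laws. By (a), such a tilt does not increase $\E(z^{\mathbf1(b\in U)})$ for $b\ne a$, whether $z\ge1$ or $z\le1$. Tilting successively at the $m$ cards labeled $i$ gives $\E(z^{R_t(i)})\le\prod_b\E(z^{\mathbf1(b\in U)})$, where $b$ runs over these cards. By symmetry, each of them lies in $U$ with probability $L_tp_s(i)/m$. This proves (b).
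\end{proof}

By (b), the Chernoff and Bernstein bounds for a binomial variable with $m$ trials apply to $R_t(i)$, conditioned on $\cH_s$. The next lemma describes one round. Labels with $p_t(i)=0$ keep this value and are omitted from its sums.

\begin{lemma}\label{step}
Let $t\le N-2$. Condition on $\cH_t$ and on the channel $W$ of round $t+1$, and let $Y$ be the answer. Write $p=p_t$, $L=L_t$ and $W_p=\sum_jp(j)W_j$. There is a stochastic matrix $K$, determined by $\cH_t$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $p(i)K(i,j)=p(j)K(j,i)$ and $K(i,i)\ge\mu_t(i)/m$.
\item We have $0\le\mu_t(i)-\mu_{t+1}(i)\le1$ and $|p_{t+1}(i)-p_t(i)|\le1/(L-1)$.
\item We have
$$p_{t+1}(i)-p_t(i)=-\frac{p(i)}{L-1}\sum_jK(i,j)\frac{W_j(Y)-W_p(Y)}{W_p(Y)}.$$
\item The variance of $p_{t+1}(i)$ is at most $p(i)\kappa_t(i)/(L-1)^2$, where
$$\kappa_t(i):=\sum_jK(j,i)\chi(j),\qquad\chi(j):=p(j)\sum_y\frac{(W_j(y)-W_p(y))^2}{W_p(y)}.$$
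\item If $W$ has at most $k$ answers, then $\sum_i\kappa_t(i)\le k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_t$ and $\mu=\mu_t$, and define $K$ by
$$\mu(i)K(i,j):=\mu(i)\mathbf1(i=j)-\Cov(R(i),R(j)).$$
The right side is symmetric in $i$ and $j$. The rows of $K$ sum to $1$ because $\sum_jR(j)=L$ is constant. By Lemma \ref{negative}(a), we have $\Cov(R(i),R(j))\le0$ for $i\ne j$, and $\Var(R(i))\le\mu(i)(1-\mu(i)/m)$. Hence $K$ is stochastic and (a) holds.

Let $X$ be the label of the next card. Given $R$, it equals $j$ with probability $R(j)/L$. Therefore
$$\E(R_{t+1}(i)\mid X=j)=\frac{\E\left((R(i)-\mathbf1(i=j))R(j)\right)}{\mu(j)}=\mu(i)-K(j,i).$$
Given $X$, the answer is independent of the deck. So $\mu_{t+1}(i)=\mu(i)-\nu(i)$, where
$$\nu(i):=\sum_j\frac{p(j)W_j(Y)}{W_p(Y)}K(j,i)\in[0,1].$$
It follows that $p_{t+1}(i)-p(i)=(p(i)-\nu(i))/(L-1)$. This gives (b), and together with (a) it gives (c).

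By (c) and Jensen's inequality, $(L-1)^2\Var(p_{t+1}(i))\le p(i)^2\sum_jK(i,j)\chi(j)/p(j)$. By (a), the right side equals $p(i)\kappa_t(i)$. Finally, since $W_j(y)\le1$,
$$\sum_i\kappa_t(i)=\sum_j\chi(j)=\sum_y\frac{\sum_jp(j)W_j(y)^2}{W_p(y)}-1\le k-1.\qedhere$$
\end{proof}

Call $p_t$ \emph{balanced} if $7/8\le np_t(i)\le9/8$ for every $i$.

\begin{lemma}\label{balanced}
With probability at least $1-2ne^{-\lambda_t/192}$, all of $p_0,\ldots,p_t$ are balanced.
\end{lemma}

\begin{proof}
For $z>0$, the process $(z^{L_tp_s(i)})_{s\le t}$ is a submartingale. By Jensen's inequality and Lemma \ref{negative}(b), its final mean is at most $e^{(z-1)\lambda_t}$. Apply Doob's inequality with $z=9/8$ and with $z=7/8$, and sum over $i$.
\end{proof}

\subsection{Maximum of martingales with ranked variances}

The Guesser may decide in each round which labels receive the most information. The following inequality allows for this.

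\begin{lemma}\label{maximal}
Let $B_1\ge\cdots\ge B_n\ge0$ and $J:=\sum_rB_r/r$. Let $(\xi_s)_{s\le t}$ be a martingale in $\mathbb R^n$ with $\xi_0=0$, whose coordinates have increments in $[-1,1]$. Let $v_0,\ldots,v_{t-1}\ge0$ be constants with sum at most $v$. Suppose that, for all $s$ and $r$, the $r$-th largest of the conditional variances of $\xi_{s+1}(i)-\xi_s(i)$, $i\in[n]$, is at most $v_sB_r$. Then
$$\E\left(\max_i\xi_t(i)\right)\le C\sqrt{vJ}+C\log n.$$
\end{lemma}

\begin{proof}
Let $\zeta(1),\ldots,\zeta(n)$ be any martingales starting at $0$ with increments in $[-1,1]$. Let $T_s(i)$ be a sum of predictable upper bounds for the conditional variances of the first $s$ increments of $\zeta(i)$. We claim that, for $0<\theta\le1$,
\begin{equation}\label{one-class}
\E\left(\max_i\left(\zeta_t(i)-\theta T_t(i)\right)\right)\le\frac1\theta\log\left(e+e^2\theta^2\sum_i\E(T_t(i))\right).
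\end{equation}
Indeed, $Z_s(i):=\exp(\theta\zeta_s(i)-\theta^2T_s(i))$ is a supermartingale, because $e^x\le1+x+x^2$ for $|x|\le1$. By Kolmogorov's inequality, $\zeta(i)$ reaches $[1/\theta,\infty)$ with probability at most $\theta^2\E(T_t(i))$. At the first such time we have $Z(i)\le e^2$, and if there is no such time then $Z_t(i)\le e$. By optional stopping, $\E(\max_iZ_t(i))\le e+e^2\theta^2\sum_i\E(T_t(i))$. Jensen's inequality gives (\ref{one-class}).

We may assume that $vJ>0$. Put $r_{-2}:=0$, $r_{-1}:=1$, and $r_j:=2^{2^j}$ for $j\ge0$. For each $j\ge0$ with $r_{j-1}\le n$, put $b_j:=B_{r_{j-1}}+J/r_j$. Since $\log r_j\le C\sum_{r_{j-2}<r\le r_{j-1}}1/r$, we have
\begin{equation}\label{classes}
\sum_jb_j\log r_j\le CJ,\qquad\sum_j\log r_j\le C\log n.
\end{equation}

Before each step, rank the coordinates by decreasing conditional variance, breaking ties by index. Say that a coordinate is in class $j$ if its rank lies in $[r_{j-1},r_j)$. Let $\zeta^j(i)$ be the sum of the increments that $\xi(i)$ makes while in class $j$, and let $T^j(i)$ be the sum of $v_sb_j$ over the same steps. Put $\theta:=\sqrt{J/v}$ and $\theta_j:=\min\{1,\theta/b_j\}$. A coordinate is in one class at a time, and a class has at most $r_j$ members. Hence
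$$\sum_j\theta_jT^j_t(i)\le\theta v,\qquad\theta_j^2\sum_iT^j_t(i)\le\frac{\theta^2vr_j}{b_j}\le r_j^2.$$
Applying (\ref{one-class}) to each class, we obtain
$$\E\left(\max_i\xi_t(i)\right)\le\theta v+\sum_j\E\left(\max_i\left(\zeta^j_t(i)-\theta_jT^j_t(i)\right)\right)\le\theta v+C\sum_j\left(1+\frac{b_j}{\theta}\right)\log r_j.$$
The lemma follows from (\ref{classes}).
\end{proof}

\subsection{Upper bound on $A^\pm(\cF)$}

Write $I=I(\cF)$, and take $B_r:=(\gamma_1+\cdots+\gamma_r)/r$. This sequence is nonincreasing, and $\sum_rB_r/r\le2I$. When the channel $W$ is understood, we write $\|f\|^2:=\sum_yf(y)^2/\Wb(y)$, so that $\|W_x-\Wb\|^2=n\gamma(W,x)$.

\begin{lemma}\label{profile}
If $p_t$ is balanced, then the $r$-th largest of $\kappa_t(1),\ldots,\kappa_t(n)$ is at most $48B_r$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{step}. Since $p(j)\le2/n$ and $W_p\ge\Wb/2$, convexity gives
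$$\chi(j)\le\frac4n\|W_j-W_p\|^2\le\frac8n\|W_j-\Wb\|^2+\frac8n\sum_ip(i)\|W_i-\Wb\|^2\le8\gamma(W,j)+16B_n.$$
So the $r$ largest values of $\chi$ have sum at most $24rB_r$.

Let $V$ be a set of $r$ labels. The numbers $K(j,V):=\sum_{i\in V}K(j,i)$ lie in $[0,1]$. Their sum over $j$ is at most $2r$, because $K(j,i)=p(i)K(i,j)/p(j)\le2K(i,j)$. Therefore
$$\sum_{i\in V}\kappa_t(i)=\sum_jK(j,V)\chi(j)\le48rB_r.\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main-general}]
We show that, for every $t$,
\begin{equation}\label{deviation}
\E\left(\max_i|\mu_t(i)-\lambda_t|\right)\le C\sqrt{\lambda_tI}+C\log n.
\end{equation}
If $\lambda_t\le1000\log n$, this holds because Lemma \ref{negative}(b) gives
$$\E\left(\max_i\mu_t(i)\right)\le\log\sum_i\E\left(e^{R_t(i)}\right)\le\log n+(e-1)\lambda_t.$$

Suppose that $\lambda_t>1000\log n$. Let $\sigma$ be the first time at which the posterior is not balanced, and put $\xi_s(i):=L_t(p_{\min\{s,\sigma\}}(i)-1/n)$ for $s\le t$. By Lemmas \ref{step} and \ref{profile}, both $\xi$ and $-\xi$ satisfy the hypotheses of Lemma \ref{maximal} with $v_s=96L_t^2/(n(L_s-1)^2)$. Since
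\begin{equation}\label{squares}
\sum_{s<t}\frac1{(L_s-1)^2}\le\frac2{L_t},
\end{equation}
we may take $v=192\lambda_t$. This gives the required bound on the event $\sigma>t$.

We also have $\Var(\mu_t(i))\le\Var(R_t(i))\le\lambda_t$. By Lemma \ref{balanced} and the Cauchy--Schwarz inequality, the event $\sigma\le t$ contributes at most $(2ne^{-\lambda_t/192})^{1/2}(n\lambda_t)^{1/2}\le C$. This proves (\ref{deviation}).

Now substitute (\ref{deviation}) into (\ref{payoff}), and use $\sum_t\sqrt{\lambda_t}/L_t\le2\sqrt m$ and $\sum_t1/L_t\le C\log N$.
\end{proof}

\subsection{Lower bound on $A^\pm(\cF)$}

Assume now that $\cF$ is symmetric. We first find channels that separate $2h$ labels from one another.

\begin{lemma}\label{slots}
For each $h\le n/2$, there are a move $(g,W)\in\cF$ and a set $V$ of $2h$ labels such that the average of $\|W_a-W_b\|^2$ over distinct $a,b\in V$ is at least $n\gamma_h/4$.
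\end{lemma}

\begin{proof}
Choose a move and a set $T$ of $h$ labels with $\gamma(W,a)\ge\gamma_h/2$ for all $a\in T$. Let $a$ and $b$ be independent and uniform in $T$ and in its complement, respectively. The point $\Wb$ lies on the segment from $\E(W_a)$ to $\E(W_b)$. Hence
$$\E\left(\|W_a-W_b\|^2\right)\ge\E\left(\|W_a-\E(W_b)\|^2\right)\ge\E\left(\|W_a-\Wb\|^2\right)\ge\frac{n\gamma_h}2.$$
By averaging, the same lower bound holds when $b$ is restricted to some set $T'$ of size $h$ disjoint from $T$. Take $V=T\cup T'$. At least half of the pairs in $V$ have one member in $T$ and one in $T'$.
\end{proof}

To \emph{test} a set $G$ of $2h$ labels, the Guesser takes $(g,W)$ and $V$ from Lemma \ref{slots}, chooses a uniformly random permutation $\pi$ with $\pi(G)=V$, and plays $(\pi^{-1}(g),(W_{\pi(x)})_{x\in[n]})$.

\begin{lemma}\label{test}
Suppose that $t+1\le N/8$, that $p_t$ is balanced, and that round $t+1$ tests an $\cH_t$-measurable set $G$ of size $2h$. For distinct $i,i'\in G$, put $D_s:=N(p_s(i)-p_s(i'))$. Then $|D_{t+1}-D_t|\le3$ and
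$$\E\left((D_{t+1}-D_t)^2\;\middle|\;\cH_t\right)\ge\frac{\gamma_h}{128n}.$$
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{step}(b). For the second, write $p=p_t$ and define
$$\alpha(x):=p(i)K(i,x)-p(i')K(i',x)-(p(i)-p(i'))p(x),\qquad f_\pi:=\sum_x\alpha(x)W_{\pi(x)}.$$
Given $\pi$, the answer $Y$ has the law $Q_\pi:=\sum_xp(x)W_{\pi(x)}\le2\Wb$. By Lemma \ref{step}(c),
$$D_{t+1}-D_t=-\frac N{L_t-1}\cdot\frac{f_\pi(Y)}{Q_\pi(Y)}.$$
So its second moment given $\pi$ is at least $\|f_\pi\|^2/2$.

Let $\pi'$ be obtained from $\pi$ by exchanging the values at $i$ and $i'$. It has the same law as $\pi$, so Lemma \ref{slots} gives
$$\E\left(\|f_\pi\|^2\right)\ge\frac14\E\left(\|f_\pi-f_{\pi'}\|^2\right)\ge\frac14(\alpha(i)-\alpha(i'))^2\cdot\frac{n\gamma_h}4.$$
By Lemma \ref{step}(a), each diagonal entry of $K$ is at least $(7/8)^2\ge3/4$. Each other entry is therefore at most $1/4$, and
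\begin{align*}
\alpha(i)-\alpha(i')&=p(i)\left(K(i,i)-K(i,i')\right)+p(i')\left(K(i',i')-K(i',i)\right)-(p(i)-p(i'))^2\\
&\ge\frac7{8n}-\frac1{16n^2}\ge\frac1{2n}.
\end{align*}
Combining these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main-general}]
Always guessing one label shows that $A^\pm(\cF)\ge0$. Since $I\le H_n$, we may thus assume that $I>0$ and that $m$ exceeds a large constant times $\log n$. By Lemma \ref{balanced}, with probability at least $3/4$ the posterior then stays balanced up to time $N/8$.

Put $d:=\lfloor\log_2n\rfloor$ and $S:=\sum_{j=0}^{d-1}\gamma_{2^j}$. Grouping the terms of $I$ dyadically gives $I\le2S$. The Guesser runs a knockout tournament, starting with $2^d$ fixed candidates. For $h=2^{d-1},\ldots,2,1$ in turn, there is a stage with $2h$ candidates. The Guesser splits them into pairs, and tests the set of candidates for
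$$t_h:=\left\lfloor\frac{N\gamma_h}{8S}\right\rfloor$$
rounds. In each pair, the label with the larger posterior probability then survives. The tournament takes at most $N/8$ rounds, and the winner is guessed in all later rounds.

Consider one pair in one stage, and let $D$ be as in Lemma \ref{test}. Let the stage run from time $s$ to time $s'=s+t_h$. Put $v_h:=\gamma_ht_h/(128n)$ and $\rho:=\sqrt{v_h}/2-3$. We claim that
\begin{equation}\label{gap}
\E(|D_{s'}|)\ge\rho/2.
\end{equation}
We may assume that $\rho>0$. Let $\tau$ be the first time in $[s,s']$ at which $|D|\ge\rho$ or the posterior is not balanced, with $\tau=s'$ if there is none. By Lemma \ref{test},
$$v_h\Prob(\tau=s')\le\E(D_\tau^2-D_s^2)\le(\rho+3)^2=\frac{v_h}4.$$
Hence $\Prob(|D_\tau|\ge\rho)\ge1-\frac14-\frac14$. Since $|D|$ is a submartingale from time $s$ on, (\ref{gap}) follows.

Let $q$ be the expectation of the average of $N(p_t(i)-1/n)$ over the current candidates. It starts at $0$, and it is constant during a stage because $(p_t)$ is a martingale. At the end of a stage it increases by the average of $\E(|D_{s'}|)/2$ over the pairs. We have $\sqrt{v_h}\ge\gamma_h\sqrt{m/S}/32-1$. So by (\ref{gap}), the final value $q^*$ of $q$ satisfies
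$$q^*\ge\sum_h\left(\frac{\sqrt{v_h}}8-1\right)\ge\frac{\sqrt{mS}}{256}-2d.$$

Each guess after the tournament is correct with probability $1/n+q^*/N$. A guess during the tournament is a uniform candidate if $g\in V$, and a uniform non-candidate otherwise. Its success probability is accordingly
$$\frac1n+\frac qN\qquad\text{or}\qquad\frac1n-\frac{2h}{n-2h}\cdot\frac qN.$$
Both are at least $1/n-q^*/N$, because $q=0$ in the first stage, while $2h\le n/2$ and $0\le q\le q^*$ in the others. Therefore
$$A^+(\cF)\ge\frac78q^*-\frac18q^*\ge c\sqrt{mI}-C\log n.$$
For $A^-(\cF)$, let the label with the smaller posterior probability survive, and reverse the signs.
\end{proof}

\section{Proof of Theorem \ref{main-k}}

\subsection{Number of exceptional labels}

Fix a deterministic strategy for $\cF_k$. We show that only about $k$ labels ever have a posterior probability noticeably different from $1/n$. A union bound over these labels will replace the union bound over all $n$.

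\begin{lemma}\label{exceptional}
Let $s\le t$ and $0<\varepsilon\le1$. Let $\tau_i$ be the first time $r$ with $|np_r(i)-1|>\varepsilon$, and let $\cE:=\{i:\tau_i\le s\}$.
\begin{enumerate}[label=(\alph*)]
\item We have $\E(|\cE|)\le4k/(\varepsilon^2\lambda_s)$.
\item If $i\notin\cE$, then $\mu_t(i)\le(1+\varepsilon)\lambda_s$.
\item If $i\in\cE$, then $x_i:=L_tp_{\tau_i}(i)$ satisfies $|x_i-\lambda_t|\le\varepsilon\lambda_t+1$ and $x_i\le4\lambda_t$. Conditioned on $\cH_{\tau_i}$, the variable $R_t(i)$ has mean $x_i$, and its moment generating function is at most that of $\mathrm{Bin}(m,x_i/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before time $\tau_i$ we have $p_r(i)\le2/n$. By Lemma \ref{step}(d), Lemma \ref{step}(e) and (\ref{squares}),
$$\frac{\varepsilon^2}{n^2}\E(|\cE|)\le\sum_i\E\left(\left(p_{\min\{s,\tau_i\}}(i)-\frac1n\right)^2\right)\le\sum_{r<s}\frac{2k}{n(L_r-1)^2}\le\frac{4k}{nL_s}.$$
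This is (a). Part (b) holds because $\mu_t(i)\le\mu_s(i)$ by Lemma \ref{step}(b).

For (c), write $\tau=\tau_i$, and note that $\tau\ge1$. Lemma \ref{step}(b), applied at time $\tau-1$, gives
$$(1-\varepsilon)\frac{L_\tau}n-1\le\mu_\tau(i)\le(1+\varepsilon)\frac{L_\tau+1}n.$$
Multiplying by $L_t/L_\tau\le1$, we get $(1-\varepsilon)\lambda_t-1\le x_i\le(1+\varepsilon)(\lambda_t+1/n)$. This implies both bounds on $x_i$, since $1/n\le\min\{1/2,\lambda_t\}$. The last claim is Lemma \ref{negative}(b) on each event $\{\tau=r\}$.
\end{proof}

\subsection{Upper bound on $A^\pm(\cF_k)$}

Put $\Lambda:=\lceil\log k\rceil$ and $m_0:=\min\{m,\Lambda\}$, and write $\log^+x:=\max\{\log x,0\}$. We split the sum (\ref{payoff}) at $\lambda_t=m_0$. Once Lemma \ref{exceptional} is available, the estimates parallel those for complete feedback in \cite[Section 2]{DM}.

\begin{lemma}\label{bulk}
For either sign,
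$$\sum_{t:\,\lambda_t>m_0}\frac1{L_t}\E\left(\max_i\pm(\mu_t(i)-\lambda_t)\right)\le\frac\pi{\sqrt2}\sqrt{m\Lambda}+C\sqrt m+C\Lambda\log^+\frac m\Lambda.$$
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_t$, and apply Lemma \ref{exceptional} with $s=t$ and $\varepsilon=\lambda^{-1/2}$. Then $\E(|\cE|)\le4k$, and $|\mu_t(i)-\lambda|\le\sqrt\lambda$ for $i\notin\cE$. For $i\in\cE$, we have $|x_i-\lambda|\le2\sqrt\lambda$, and hence
$$x_i\left(1-\frac{x_i}m\right)\le v:=\lambda\left(1-\frac\lambda m\right)+2\sqrt\lambda.$$
Let $Z$ be the largest of $0$ and the numbers $\pm(R_t(i)-x_i)$ with $i\in\cE$. By Lemma \ref{exceptional}(c) and Bernstein's bound,
$$\E\left(e^{\theta Z}\right)\le(1+4k)\exp\left(\frac{v\theta^2}{2(1-\theta/3)}\right)\qquad(0<\theta<3).$$
Taking logarithms and optimizing over $\theta$ gives $\E(Z)\le\sqrt{2v\log(5k)}+\frac13\log(5k)$. The set $\cE$ and the numbers $x_i$ are $\cH_t$-measurable, so $\max_i\pm(\mu_t(i)-\lambda)\le2\sqrt\lambda+\E(Z\mid\cH_t)$. Therefore
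$$\E\left(\max_i\pm(\mu_t(i)-\lambda)\right)\le\sqrt{2\lambda(1-\lambda/m)\Lambda}+C\sqrt\lambda+C\Lambda.$$
Divide by $L_t$ and sum. The first terms contribute at most
$$\sqrt{2m\Lambda}\int_0^1\sqrt{\frac{1-u}u}\,du=\frac\pi{\sqrt2}\sqrt{m\Lambda},$$
and the others contribute at most $C\sqrt m+C\Lambda\log(m/m_0)$.
\end{proof}

\begin{lemma}\label{endgame}
We have
$$\sum_{t:\,\lambda_t\le m_0}\frac1{L_t}\E\left(\max_i\mu_t(i)\right)\le H_{m_0}(\Lambda+\log\Lambda)+Cm_0.$$
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_t$. We apply Lemma \ref{exceptional} with $\varepsilon=1$.

First suppose that $\lambda\le k^{-2}$. Let $s\le t$ be the last time with $\lambda_s\ge\sqrt\lambda$. Then $\lambda_s\le\sqrt\lambda+1/n\le2\sqrt\lambda$, and
$$\E\left(\max_i\mu_t(i)\right)\le2\lambda_s+4\lambda\,\E(|\cE|)\le20k\sqrt\lambda.$$
These times contribute at most $\sum_{L\le n/k^2}20k/\sqrt{nL}\le40$.

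Now suppose that $k^{-2}<\lambda\le m_0$. Let $s\le t$ be the last time with $\lambda_s\ge1/\Lambda$. Then $\lambda_s\le\lambda+1/\Lambda$ and $\E(|\cE|)\le M:=4k\Lambda$. The labels outside $\cE$ have $\mu_t(i)\le2\lambda+2/\Lambda$, so they contribute at most
$$2m_0+\frac2\Lambda\left(1+\log(m_0k^2)\right)\le Cm_0.$$
For the labels in $\cE$, Lemma \ref{exceptional}(c) and the Chernoff bound give
$$\E\left(\max_{i\in\cE}\mu_t(i)\right)\le\sum_{j=1}^m\Prob\left(\max_{i\in\cE}R_t(i)\ge j\right)\le\sum_{j=1}^m\min\left\{1,M\left(\frac{4e\lambda}j\right)^j\right\},$$
where an empty maximum is $0$. Let $\Sigma_j$ be the sum of the $j$-th term, divided by $L_t$, over all $t$ with $\lambda_t\le m_0$. Splitting this sum at $\lambda=jM^{-1/j}/(4e)$, we get
$$\Sigma_j\le2+\frac{\log M}j+\log^+\frac{4em_0}j.$$
We use this for $j\le\min\{m,100\Lambda\}$. Since $\sum_j\log^+(x/j)\le x$, these $j$ contribute at most
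$$H_{\min\{m,100\Lambda\}}\log M+Cm_0\le H_{m_0}(\Lambda+\log\Lambda)+Cm_0.$$
Here the two harmonic numbers are equal when $m\le\Lambda$. Otherwise they differ by at most $\log100$, and $\log M\le C\Lambda=Cm_0$. Finally, for $j>100\Lambda$ we have $\Sigma_j\le M(4em_0/j)^j\le Me^{-j}$, and these terms have sum at most $1$.
\end{proof}

\subsection{Lower bound on $A^\pm(\cF_k)$}

For bounded $k$ we use a variant of the halfway strategy of \cite{DGS}.

\begin{lemma}\label{halfway}
With partial feedback, $A^\pm\ge c\sqrt m$ for all $m\ge1$ and $n\ge2$.
\end{lemma}

\begin{proof}
Guess $1$ in the first $t=\lfloor N/2\rfloor$ rounds, which reveals $R:=R_t(1)$. Keep guessing $1$ if $R\ge\lambda_t$. Otherwise guess $2$ until the end; the expected number of remaining copies of $2$ is then $(L_t-R)/(n-1)\ge\lambda_t$. The expected payoff thus exceeds $m$ by at least $\E(\max\{R-\lambda_t,0\})=\frac12\E(|R-\lambda_t|)$. The opposite rule loses at least the same amount.

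The variable $R$ is hypergeometric with variance at least $m/9$. By Hoeffding's inequality, its fourth central moment is at most $Cm^2$. H\"older's inequality now gives $\E(|R-\lambda_t|)\ge c\sqrt m$.
\end{proof}

For large $k$ we reduce to complete feedback.

\begin{lemma}\label{watch}
Let $n\ge k$ and $k\to\infty$. Then $A^+(\cF_k)\ge(1-o(1))\Gamma(m,k)$. If also $m/\log k\to\infty$, then $A^-(\cF_k)\ge\left(\frac\pi{\sqrt2}-o(1)\right)\sqrt{m\log k}$.
\end{lemma}

\begin{proof}
Use the channel that reveals the labels $1,\ldots,k-1$ and gives one common answer for all other labels. The Guesser guesses only labels below $k$, and repeats a guess whenever the common answer is heard. This is the complete feedback game with $k-1$ labels, so the first claim follows from Theorem \ref{complete}.

For the second claim, always guess a least frequent remaining label below $k$. We use the integral formula of \cite[Section 2.1]{DM}, with a minimum in place of a maximum. Deal the cards at independent uniform times in $[0,1]$. At time $1-u$, the remaining counts $Z_1(u),\ldots,Z_{k-1}(u)$ are independent $\mathrm{Bin}(m,u)$ variables, and each remaining card is dealt at rate $1/u$. Hence
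$$A^-(\cF_k)\ge\int_0^1\E\left(mu-\min_iZ_i(u)\right)\frac{du}u,$$
and the integrand is nonnegative.

Fix $u,\delta\in(0,1)$ and put $x:=(1-\delta)\sqrt{2mu(1-u)\log k}$. Since $\log k=o(m)$, the standard moderate deviation estimate for the binomial distribution gives $\Prob(Z_1(u)\le mu-x)=k^{-(1-\delta)^2+o(1)}$. So $\min_iZ_i(u)\le mu-x$ with probability $1-o(1)$, and
$$\E\left(mu-\min_iZ_i(u)\right)\ge(1-o(1))x-\E(|Z_1(u)-mu|)\ge(1-o(1))x.$$
Let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

It remains to combine the bounds.

\begin{proof}[Proof of Theorem \ref{main-k}]
Put $\Delta:=\sqrt m+m_0+\Lambda\log^+(m/\Lambda)$. By (\ref{payoff}) and Lemmas \ref{bulk} and \ref{endgame},
$$A^+(\cF_k)\le\frac\pi{\sqrt2}\sqrt{m\Lambda}+H_{m_0}(\Lambda+\log\Lambda)+C\Delta.$$
For the minus sign, each time with $\lambda_t\le m_0$ contributes at most $1/n$ to (\ref{payoff}). So
$$A^-(\cF_k)\le\frac\pi{\sqrt2}\sqrt{m\Lambda}+C\Delta.$$
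We always have $\Delta\le C\sqrt{m\Lambda}$ and $A^-(\cF_k)\le m$. This proves the upper bounds in (a).

Let $k\to\infty$. By passing to subsequences, we may assume that $m/\Lambda$ tends to infinity or is bounded. In the first case $\Delta=o(\sqrt{m\Lambda})$. In the second case $\Delta=O(m_0)=o(H_{m_0}\Lambda)$. This proves the upper bounds in (b), and Lemma \ref{watch} gives the matching lower bounds.

We turn to the lower bounds in (a). By (b), there is a constant $k_0\ge2$ such that, for $k\ge k_0$, we have $A^+(\cF_k)\ge\Gamma(m,k)/2$, and also $A^-(\cF_k)\ge\sqrt{m\log k}$ provided that $m\ge k_0\log k$. For $k<k_0$ we have $\Gamma(m,k)\le C\sqrt m$, so Lemma \ref{halfway} completes the bound on $A^+(\cF_k)$.

For $A^-(\cF_k)$, put $k':=\min\{k,\lfloor e^{m/k_0}\rfloor\}$. If $k'\ge k_0$, then
$$A^-(\cF_k)\ge A^-(\cF_{k'})\ge\sqrt{m\log k'}\ge c\min\left\{m,\sqrt{m\log k}\right\}.$$
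Otherwise $\min\{m,\log k\}\le C$, and Lemma \ref{halfway} gives the same conclusion.
\end{proof}

\end{document}
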